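# Motivic Mahowald invariants and the level of a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the motivic Mahowald invariants of all powers of $h=2+\rho\eta$ and of $\eta$ over every field of characteristic not two. For $h^{4k}$ and $h^{4k+1}$ the answer depends on whether the level of the field divides $4k$. In particular, the cases left open by Quigley over $\mathbb R$ and $C_2$-equivariantly do not follow the classical pattern. In those two settings we treat every element of the Burnside ring.

## 1. Results

Homotopy groups are those of 2-completions unless stated otherwise. Throughout, $F$ is a field of characteristic $\ne2$, $\rho=[-1]$, $h=2+\rho\eta=1+\langle-1\rangle$, and $v$ is the 2-adic valuation.

Let $X_{2N}=\Sigma\underline L^\infty_{-N}$ be the suspended stunted motivic lens spectrum, and let $X_{2N-1}$ be its quotient by the bottom cell. There are cofibre sequences
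$$S^{-n,-\lceil n/2\rceil}\xrightarrow{\ \iota\ }X_{n+1}\to X_n ,$$
and the motivic Lin theorem [GR] supplies compatible maps $\delta_n:\mathbb S\to X_n$. For $\alpha\in\pi^F_{s,w}$ put
$$m_F(\alpha)=\sup\{n:\delta_n\alpha=0\}.$$
If $m_F(\alpha)=n$, the *Mahowald invariant* of $\alpha$ is the coset
$$M_F(\alpha)=\{x:\iota x=\delta_{n+1}\alpha\}\subset\pi^F_{s+n,\,w+\lceil n/2\rceil}.$$
This is Quigley's definition, read one cell at a time. Equivariant Betti realization of the tower defines $m_{C_2}$ and $M_{C_2}$.

Set $\ell(0)=0$, $\ell(\infty)=\infty$, and
$$\ell(4k)=8k-1\quad(k\ge1),\qquad \ell(4k+j)=8k+j\quad(k\ge0,\ j=1,2,3).$$

### Previous results

* The classical Mahowald invariant of $2^i$ lies in stem $\ell(i)$ and contains a $v_1$-periodic class of Adams [La, MR].
* Quigley computed $M_{\mathbb C}(2^i)$ and $M_{\mathbb C}(\eta^i)$. They contain lifts of Adams' classes and Andrews' $w_1$-periodic classes, respectively [Q1].
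* Over $\mathbb R$ and $C_2$-equivariantly he treated all $\eta^i$, and $h^i$ for $i\equiv2,3\pmod4$ [Q2].
* He later treated $h^i$ for all $i$ in odd characteristic, and for $i\equiv2,3\pmod 4$ in characteristic zero [Q3].
* Balderrama, Hou and Zhang computed a different invariant, attached to the cyclic groups $C_{p^n}$, on whole Burnside rings [BHZ].

### New results

The *level* $\operatorname{lev}F$ is the least number of squares with sum $-1$. It is a power of $2$ or $\infty$, and all these values occur. By convention $\infty\nmid4k$.

**Theorem A.** Let $F$ be any field of characteristic $\neq 2$ and let $i\ge1$.

1. $m_F(\eta^i)=2\ell(i)$.
2. $m_F(h^i)=i$ for $i\le3$. For $k\ge1$, $m_F(h^i)$ is given by the following table.

| | $i=4k$ | $i=4k+1$ | $i=4k+2$ | $i=4k+3$ |
|---|---|---|---|---|
| $\operatorname{lev}F$ divides $4k$ | $8k-1$ | $8k+1$ | $8k+2$ | $8k+3$ |
| otherwise | $\mathbf{8k-2}$ | $\mathbf{8k-1}$ | $8k+2$ | $8k+3$ |

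3. Outside the two bold cases, base change $\pi^F_{**}\to\pi^{\bar F}_{**}\cong\pi^{\mathbb C}_{**}$ carries $M_F(\eta^i)$ into $M_{\mathbb C}(\eta^i)$ and $M_F(h^i)$ into $M_{\mathbb C}(2^i)$.
4. There are classes $j_k\in\pi_{8k-1,4k}$, defined over $\mathbb Z[1/2]$, which realize to generators of the image of $J$, such that in the bold cases
$$4k\rho j_k\in M_F(h^{4k})\quad(k\ge2),\qquad 4\rho j_1+\rho^3M_F(\eta^3)\subset M_F(h^4),$$
$$\operatorname{tr}_{F(\sqrt{-1})/F}\,M_{F(\sqrt{-1})}(h^{4k})\subset M_F(h^{4k+1}).$$

Write elements of $\pi^{\mathbb R}_{0,0}=\pi^{C_2}_{0,0}$ as pairs $(a,b)\in\mathbb Z_2^2$ with $a\equiv b\pmod2$. Here $a$ is the underlying degree and $b$ is the fixed-point degree. Thus $h=(2,0)$ and $-\rho\eta=(0,2)$.

**Theorem B.** Let $\ell'(i)=m_{\mathbb R}(h^i)$, given by the second row of the table, and let $\ell'(\infty)=\infty$. Then
$$m_{\mathbb R}(a,b)=m_{C_2}(a,b)=\min\{\ell'(v(a)),\,2\ell(v(b))\},$$
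and realization identifies $M_{\mathbb R}(a,b)$ with $M_{C_2}(a,b)$. For even $a,b$, this coset is the sum of the invariants of those of $(a,0)$ and $(0,b)$ that attain the minimum. In both settings, $m(\rho^l\eta^j)=2\ell(j)$ and $M(\rho^l\eta^j)\supset\rho^lM(\eta^j)$.

For $w\ne0$, each nonzero element of $\pi^{\mathbb R}_{w,w}$ is a unit times some $\rho^l\eta^j$. So Theorem B covers the entire real Milnor–Witt 0-stem.

**Corollary C.** Let $k\ge1$. Some class in $\pi^F_{8k+1,4k+1}$ has topological realization detected by $KO$, as Adams' $\mu_{8k+1}$ is, if and only if $\operatorname{lev}F$ divides $4k$.

The new cases of Theorem A are $\eta^i$ over general fields, and $h^{4k}$ and $h^{4k+1}$ in characteristic zero. We do not compute indeterminacies.

Our proofs do not use the computations of [Q1, Q2, Q3], and they correct two statements there. The periodicity statement in [Q2, §5.2] would give $m_{\mathbb R}(h^5)\ge8$, whereas the value is $7$; Remark 5.1 gives an elementary check. The introduction of [Q3] places $M_{\mathbb R}(h^4)$ in $\pi_{7,4}$, whereas it lies in $\pi_{6,3}$.

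## 2. Preliminaries

### The tower

Put $R=\mathbb Z[1/2]$. Let $p:B\mu_2\to\operatorname{Spec}R$ be the geometric classifying space and $\gamma$ its tautological line bundle. The unreduced suspensions of the $\mu_2$-schemes $\emptyset\subset\mu_2\subset\mathbb G_m$ give maps
$$S^0\to\tilde\Sigma\mu_2\to T^\gamma$$
over $B\mu_2$. Their composite is the zero section $a_\gamma$. Put
$$D_{2N}=T^{-N\gamma},\qquad D_{2N-1}=T^{-N\gamma}\wedge\tilde\Sigma\mu_2 .$$
Then $X_n=\Sigma p_\#D_n$. Since $\gamma$ is trivial on $\mathbb G_m/\mu_2\cong\mathbb G_m$,
$$\operatorname{fib}(X_{2N}\to X_{2N-2})=\Sigma^{1-2N,-N}\mathbb G_{m+}=S^{1-2N,-N}\vee S^{2-2N,1-N}.\tag{1}$$

The spectrum $X_n$ has one cell $S^{-r,-\lceil r/2\rceil}$ for each integer $r<n$. Its complex realization is $\Sigma P_{-n}$, where $P_{-n}=\mathbb RP^\infty_{-n}$. For even $n$, the second cell of $X_{n+1}$ is attached to the bottom cell by an element $d\in\pi_{0,0}$ of rank $\pm2$.

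The maps $\delta_n$ exist over $R$ [GR, Theorem 1.1]. For $n\ge1$ their realizations are nonzero in mod 2 homology. Over a field, $\delta_0=0$ by connectivity. Write $Z_n=\operatorname{fib}(\delta_n)$.

### Quoted results

**(F1)** [La, MR, BrG]. For $a\in\mathbb Z_2$, the following are equivalent:

* $a$ dies in $\pi_0\Sigma P_{-n}$;
* $a$ is the fixed-point degree of a stable $\mathbb Z/2$-map $S^{n\,\mathrm{sgn}}\to S^0$;
* $n\le\ell(v(a))$.

Also, the classical $\eta$ is nonzero in $\pi_1\Sigma P_{-3}$, since its Mahowald invariant is $\nu$.

**(F2)** [Ad]. Over the classical Steenrod algebra, $\operatorname{Ext}^{f,t}(\mathbb F_2,\mathbb F_2)=0$ for $0<t-f<\ell(f)$. If $M$ is $A(0)$-free and concentrated in degrees $\ge b$, then $\operatorname{Ext}^{f,t}(M,\mathbb F_2)=0$ for $t-f<b+\ell(f)$.

**(F3)** [BH, BØ, WØ]. Work over $R$ or over a field of finite virtual 2-cohomological dimension. For a cellular spectrum that is very effective up to a shift, the 2-completion and the $(2,\eta)$-completion have the same homotopy groups. These groups are computed by the $H\mathbb F_2$-resolution, and also by the 2-completed $MGL$-resolution.

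For every cellular $Y$ over $R$ there is a natural isomorphism $\pi^{\bar F}_{**}Y\cong\pi^{\mathbb C}_{**}Y$. So classes over $F$ have topological realizations, and
$$m_F(\eta^i)\le m_{\mathbb C}(\eta^i),\qquad m_F(h^i)\le\ell(i).\tag{2}$$

**(F4)** For cellular $Y$ over $R$ there is a natural exact sequence
$$\cdots\to\pi^{\mathbb C}_{s+1,w}Y\to\pi^R_{s,w}Y\to\pi^{\mathbb R}_{s,w}Y\oplus\pi^{\mathbb F_5}_{s,w}Y\to\pi^{\mathbb C}_{s,w}Y\to\cdots.$$
The map from $\mathbb F_5$ to $\mathbb C$ is defined by rigidity for the henselization $\mathbb Z^h_{(5)}\subset\mathbb C$.

Bachmann and Østvær state this with $\mathbb F_3$ [BØ, Theorem 1.1], and their method applies to $\mathbb F_5$. Indeed, (F3) and the cellularity of $H\mathbb F_2$ reduce it to $Y=H\mathbb F_2$. With $\varepsilon=[2]$,
$$H^{**}(R;\mathbb F_2)=\mathbb F_2[\tau,\rho,\varepsilon]/(\varepsilon^2,\rho\varepsilon)=\mathbb F_2[\tau,\rho]\times_{\mathbb F_2[\tau]}\mathbb F_2[\tau,\varepsilon]/\varepsilon^2 .$$
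This is the required fibre product, because $2$ is a nonsquare and $-1$ is a square mod $5$.

**(F5)** [BGI]. Realization $\pi^{\mathbb R}_{s,w}\to\pi^{C_2}_{s,w}$ is bijective if $2w-s<5$ and $(s,w)\ne(0,2)$. By induction over cells, it is bijective on $\pi_{0,0}X_n$ and $\pi_{0,0}Z_n$.

**(F6)** [RSØ, ARØ, BH]. Hermitian K-theory $KQ$ is a cellular ring spectrum over $R$, stable under base change, with complex realization $KO$. It has an invertible Bott element $\beta\in\pi_{8,4}$. Before completion, $\pi^F_{1,1}KQ=W(F)$ and $\pi^F_{0,1}KQ=0$. There is a ring endomorphism $\psi^3$ of $KQ[1/3]$ with $\psi^3\beta=9(1+h)^2\beta$.

The order of $1\in W(F)$ is $2\operatorname{lev}F$. In Morel's description $K_1^{MW}(F)=I\times_{I/I^2}F^\times$ [Mo], $\rho$ corresponds to $(-2,-1)$. Therefore
$$\operatorname{lev}F\mid4k\ \Longrightarrow\ 4k\rho=0.\tag{3}$$

### Moving one step up the tower

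**Lemma 2.1.** Over any field:

(a) If $m(\alpha)\ge2N$, then $m(\eta\alpha)\ge2N+2$.

(b) $m(h^{i+1})\ge m(h^i)+1$ for all $i\ge0$.

*Proof.* A stable cohomotopy class $\chi$ of $B\mu_2$ acts on the tower. If $a_\gamma\chi=0$, then $\chi$ kills the image of $X_{n+2}\to X_n$, so $\chi\delta_n=0$.

(a) The reduced summand of scalar multiplication $\mathbb G_{m+}\wedge T^\gamma\to T^\gamma$ defines a class $\chi$. It satisfies $a_\gamma\chi=0$, because scalars fix the zero section. Where $\gamma$ is trivial, $\chi$ is the Hopf construction on $\mathbb G_m$, which is $\eta$ after rescaling by a unit.

So $\eta-\chi$ acts as zero on the fibre of $X_{2N+2}\to X_{2N}$. The class $\delta_{2N+2}\alpha$ comes from this fibre and is killed by $\chi$. Hence it is killed by $\eta$.

(b) Let $n=m(h^i)$, so that $\delta_{n+1}h^i$ comes from the bottom cell of $X_{n+1}$.

If $n$ is even, this cell is killed by $d$. One of $h\pm d$ has rank zero and so is a multiple of $\eta$. Now apply (a).

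If $n$ is odd, then $i\ge1$ by (2). Let $\chi=[\mu_2]$ be the transfer of $1$ along $E\mu_2\to B\mu_2$. It is killed by $a_\gamma$ and restricts to $2$ at the base point. Thus $2-\chi$ kills the bottom cell, and $2h^i=h^{i+1}$ dies in $X_{n+1}$. ∎

## 3. Powers of $\eta$

**Lemma 3.1.** Let $Y$ be the Thom spectrum of a virtual bundle on $\mathbb P^\infty_R$ of rank $b$ with odd first Chern class. If $2w-s\ge1$ and $s-w<b+\ell(2w-s)$, then $\pi^R_{s,w}Y=0$.

*Proof.* The motivic Adams $E_2$-term is finite in each tridegree. By (F3), it suffices to show that it vanishes in stem $s$ and weight $w$.

Filter the cobar complex by giving $\tau$ filtration 1 and $\rho,\varepsilon$ filtration 2. Recall that
$$\eta_R\tau=\tau+\rho\tau_0,\qquad\tau_i^2=\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1}.$$
So the associated graded complex is $H^{**}(R)$ tensored with the cobar complex of the Hopf algebra $\mathcal P\otimes E(\tau_0,\tau_1,\dots)$ with coefficients in $M$. Here $M$ is the $\mathbb F_2$-span of the cells of $Y$, and $\mathcal P=\mathbb F_2[\xi_1,\xi_2,\dots]$. Graded by weight, $\mathcal P$ is the classical dual Steenrod algebra.

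By the Cartan–Eilenberg spectral sequence, it is enough to prove vanishing for
$$H^{**}(R)\otimes\operatorname{Ext}_{\mathcal P}(\mathbb F_2,Q\otimes M),\qquad Q=\mathbb F_2[q_0,q_1,\dots],$$
where $q_i$ has stem $2^{i+1}-2$ and weight $2^i-1$. The first Chern class is odd, so $M$ is $A(0)$-free. Hence so is $Q\otimes M$, which lies in weights $\ge b$.

A nonzero class in $H^{p,q}\otimes\operatorname{Ext}^{f,t}_{\mathcal P}$ has $(s,w)=(2t-f-p,\,t-q)$ with $0\le p\le q$. Thus $f\ge2w-s$, and (F2) gives
$$s-w\ge t-f\ge b+\ell(f)\ge b+\ell(2w-s).\qquad∎$$

**Proposition 3.2.** $m_F(\eta^j)=2\ell(j)$ for $j\ge1$.

*Proof. Lower bound.* The space $B\mu_2$ is the complement of the zero section in $\mathcal O(-2)\to\mathbb P^\infty$. This gives a cofibre sequence
$$Y'\to X_{2N}\to\Sigma Y,$$
where $Y$ and $Y'$ are the Thom spectra of $-N\mathcal O(1)$ and $\mathcal O(-2)-N\mathcal O(1)$.

If $N=\ell(j)$ is odd, Lemma 3.1 gives $\pi_{j,j}Y'=0=\pi_{j-1,j}Y$. Hence $\delta_{2N}\eta^j=0$ over $R$, and therefore over $F$. If $\ell(j)$ is even, then $\ell(j-1)=\ell(j)-1$, and Lemma 2.1(a) applies.

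*Upper bound.* By (2) we may take $F=\mathbb C$. Put $N=\ell(j)+1$. The spectrum $X_{2N-1}$ is built from Moore spectra $\Sigma^{2t,t}\mathbb S/2$. So the $MGL$-homology of $X_{2N-1}/\tau$ lies in bidegrees $(2t,t)$, and the theorem of Gheorghe–Wang–Xu [GWX] gives
$$\pi_{j,j}(X_{2N-1}/\tau)=\operatorname{Ext}^{j,2j}_{BP_*BP}(BP_*,BP_*\Sigma P_{1-2N}),$$
with $\eta$ acting as $\alpha_1$.

Reduce modulo $(2,v_1,v_2,\dots)$ and halve degrees. The coefficient comodule becomes $H_{\rm even}\Sigma P_{1-2N}$. After halving, this is $H_*\Sigma P_{-N}$, since $\binom{2i+1}{2r}\equiv\binom ir \pmod 2$. The class $\delta\eta^j$ maps to $h_0^j[\delta]$ in the classical Adams $E_2$-term of $\Sigma P_{-N}$.

By (F2), negative cells contribute nothing to stem 0 in filtration $f>j$, so that group is spanned by $h_0^f[\delta]$. If $h_0^j[\delta]$ were zero, all these groups would vanish, and $2^j$ would die in $\Sigma P_{-N}$. This contradicts (F1). ∎

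## 4. The level obstruction

Call $x\in\pi^F_{8k+1,4k+1}$ a *$\mu$-class* if its topological realization is nonzero in $\pi_{8k+1}KO$.

**Proposition 4.1.** Let $k\ge1$.

(a) If $m_F(h^{4k+1})\ge8k$, then a $\mu$-class exists.

(b) If a $\mu$-class exists, then $\operatorname{lev}F\mid4k$.

*Proof.* (a) By (1), $\delta_{8k+2}h^{4k+1}$ is the image of a pair
$$(x,x')\in\pi^F_{8k+1,4k+1}\oplus\pi^F_{8k,4k}.$$
Realize this relation topologically. It takes place in a finite homotopy group, so we may apply uncompleted $KO$-homology.

The class $x'$ maps to zero in $\pi_{8k}KO$. It therefore suffices to show that $2^{4k+1}\delta\neq0$ in $KO_0(\Sigma P_{-n})$ for $n=8k+2$. Isotropy separation gives an exact sequence
$$\widetilde{KO}_{\mathbb Z/2}(S^{n\,\mathrm{sgn}})\to\mathbb Z[1/2]\xrightarrow{\ \delta\ } KO_0(\Sigma P_{-n}).$$
The first map restricts to $RO(\mathbb Z/2)$ and evaluates characters at the generator. Its image in $RO(\mathbb Z/2)$ is the kernel of the map to $KO(\mathbb RP^{8k+1})$, which is generated by $2^{4k+1}(1-\mathrm{sgn})$. Hence $\ker\delta=2^{4k+2}\mathbb Z$, as required.

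(b) By (F6), $\pi_{8k+1,4k+1}(KQ/2^r)=W(F)/2^r$, and $\psi^3$ acts on it by $9^k$. The image of a $\mu$-class is fixed by $\psi^3$. It is nonzero over $\bar F$, so it has odd rank.

The ring $W(F)/2^r$ is local, since the generators $\langle1,-u\rangle$ of the fundamental ideal satisfy $z^2=2z$. So the image is a unit, and $9^k-1\in2^rW(F)$ for every $r$.

If $F$ is formally real, a signature gives a contradiction. Otherwise $W(F)$ is killed by a power of 2, so $9^k-1=0$ in $W(F)$. Since $v(9^k-1)=v(8k)$, this says that $2\operatorname{lev}F\mid8k$. ∎

## 5. The Klein four group

### A reformulation

Let $G=\{1,c,t,ct\}$ act on $\gamma=\mathbb C$, with $c$ acting by conjugation and $t$ by $-1$. Let $\lambda,\lambda',\sigma$ be the real characters with kernels $C=\langle c\rangle$, $\Delta=\langle ct\rangle$, $\mu_2=\langle t\rangle$. Then $\gamma=\lambda+\lambda'$. Put
$$V_n=\lfloor n/2\rfloor\lambda+\lceil n/2\rceil\lambda'.$$

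The $C_2$-realization of $X_n$ is $\Sigma(S(\infty\gamma)_+\wedge S^{-V_n})/\mu_2$. As in [BrG], the Adams isomorphism gives cofibre sequences of $G/\mu_2$-spectra
$$(S^{-V_n})^{\mu_2}\xrightarrow{\ \Phi\ }\mathbb S\xrightarrow{\ \partial\ }X_n,$$
where $\Phi$ is the geometric $\mu_2$-fixed-point map.

By the Segal conjecture [Ca], the 2-complete $G$-sphere is Borel complete. So the left-hand terms have trivial limit, and $\partial:\mathbb S\to\lim X_n$ is an equivalence. The realization of $\delta$ is thus a multiple of $\partial$. The multiplier has odd underlying degree, so it is a unit of $\mathbb Z_2[h]$. We normalize $\delta$ so that this unit is 1.

It follows that $\pi^{C_2}_{0,0}Z_n=\pi^G_{V_n}$. The map $Z_n\to Z_n/Z_{n+1}$ is restriction to $\Delta$ for even $n$, and to $C$ for odd $n$.

Given a lift through $\Phi$, restrict it to $\mu_2$ or take its geometric $\Delta$-fixed points. Then (F1) gives
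$$m_{C_2}(a,b)\le\ell(v(a)),\qquad m_{C_2}(\alpha)\le2\ell(v(b)).\tag{4}$$
The second inequality holds for any $\alpha\in\pi^{C_2}_{w,w}$ of fixed-point degree $b$.

**Remark 5.1.** Suppose a $G$-map $S^{4k\gamma}\to S^0$, with $k\geq1$, has degree $a$ on $\mu_2$-fixed points. Its $K$-theoretic degree is a virtual character $x$ that vanishes off $t$ and satisfies $2^{4k}x(t)=a$. The trivial character has multiplicity $x(t)/4$ in $x$, so $2^{4k+2}\mid a$. This confirms directly that $m_{C_2}(h^{4k+1})<8k$.

### Constructing lifts

The idea of producing Mahowald lifts from an equivariant Adams conjecture is taken from [BHZ]. We also need the degree at the noncyclic group $G$, which we extract from the argument of Becker and Gottlieb [BeG].

**Lemma 5.2.** Let $E=\mathbb R^{2r}$, and let $\mathbb T\subset O(2r)$ be the standard maximal torus. There are a stable $O(2r)$-map $f:S^E\to S^{\psi^3E}$ and an odd integer $\kappa$ such that
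$$\deg f^H=\pm\kappa\,3^{(\dim E^H)/2}$$
for every finite 2-subgroup $H\subset\mathbb T$.

*Proof.* Let $\Lambda=O(2)\wr\Sigma'$, where $\Sigma'$ is a Sylow 2-subgroup of $\Sigma_r$. Let $E'$ be the pullback of $E|_\Lambda$ along the endomorphism of $\Lambda$ induced by $z\mapsto z^3$ on each $O(2)=U(1)\rtimes\mathbb Z/2$.

An element of $\Sigma'$ and its cube have the same fixed points. Comparing characters therefore gives $E'=\psi^3E|_\Lambda$. Cubing the complex coordinates is a $\Lambda$-map $S^E\to S^{E'}$. Let $f$ be its transfer to $O(2r)$.

The degree $\kappa$ of $f^{\mathbb T}$ is a sum of signs indexed by $(O(2r)/\Lambda)^{\mathbb T}=\Sigma_r/\Sigma'$, so it is odd. The map $f^H$ is $\mathbb T$-equivariant. In Borel cohomology this gives the equation of Euler classes
$$\deg f^H\cdot e(E^H)=\pm\kappa\, e(E'^H).$$
The weights of $E'^H$ are three times those of $E^H$, and the formula follows. ∎

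For even $i\ge4$ put
$$\omega_i=h^i+(-\rho\eta)^{i-1}.$$
This class is defined over $R$, and over $\mathbb R$ it equals $(2^i,2^{i-1})$.

**Proposition 5.3.** Let $i\ge4$ be even and let $W=(i-1)\gamma=V_{2i-2}$. There is $y\in\pi^G_W$ with $\Phi y=\omega_i$ whose underlying nonequivariant class is killed by 2.

If $i=4k$, then $y$ can be chosen so that its pullback to $A=S^W\wedge S(\gamma)_+$ equals $4k\,y_0$, where the restriction of $y_0$ to
$$S^W\wedge S(\lambda')_+=G/\Delta_+\wedge S^W$$
is $\rho j_k$. Here $j_k\in\pi^{C_2}_{8k-1,4k}$ is a class whose underlying class generates the image of $J$.

*Proof.* Write $i=4k$ or $i=4k+2$, and let $V=4k\gamma$.

*Step 1: a class fixed by $\psi^3$.* The representation $V$ underlies a special unitary representation. So $\widetilde{KO}_G(S^V)$ is free over $RO(G)=R(G)$ on a class $U$ that complexifies to the complex Thom class [At]. Hence
$$U|_0=2^{4k-2}(1-\lambda)(1-\lambda'),\qquad\psi^3U=\theta U,\qquad\theta=(2+\lambda)^{2k}(2+\lambda')^{2k}.$$
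The character of $\theta$ at $(1,c,ct,t)$ is $(81^k,9^k,9^k,1)$. Therefore
$$\theta-1=q\,(\operatorname{ind}_C^G\zeta+\operatorname{ind}_\Delta^G1),\qquad q=(9^k-1)/2,\tag{5}$$
where $\zeta\in RO(C)$ has character $(9^k,1)$. Note that $v(q)=v(4k)$.

Suppose $i=4k$, so that $S^V/S^W=\Sigma A$. This space collapses onto both
$$S^V/S^{V-\lambda}=G/C_+\wedge S^V\quad\text{and}\quad S^V/S^{V-\lambda'}=G/\Delta_+\wedge S^V.$$
Let $g\in\widetilde{KO}_G(\Sigma A)$ be the sum of the pullbacks of $\zeta U|_C$ and $U|_\Delta$. Pullback to $S^V$ along these collapses is transfer, so (5) says that $qg$ maps to $(\psi^3-1)U$. In particular $x=U|_{S^W}$ is fixed by $\psi^3$.

Suppose $i=4k+2$. Let $L$ be the tautological line bundle on $\mathbb P(1+\lambda)=S^\lambda$. The reduced class $x_\lambda=1-L$ is fixed by $\psi^3$ and has value $1-\lambda$ at the origin. It is killed by $1+\lambda$, because $L\oplus\lambda L\cong1\oplus\lambda$. Define $x_{\lambda'}$ likewise. By (5), $x=Ux_\lambda x_{\lambda'}$ is fixed by $\psi^3$.

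In both cases $x\in\widetilde{KO}_G(S^W)$ satisfies
$$\psi^3x=x,\qquad x|_0=2^{i-2}(1+\sigma-\lambda-\lambda').$$

*Step 2: passing to cohomotopy.* Write $x=[\xi]-[\xi_\infty]$. Choose the bundle $\xi$ of large rank $2r$, with all characters occurring in $\xi_0$ and $\xi_\infty$ with even multiplicity. When $i=4k$, take $\xi$ to be defined on $S^V$, where it represents $U$.

Applying $f$ to the frame bundle gives a fibrewise stable $G$-map $S^\xi\to S^{\psi^3\xi}$. A stable isomorphism $\psi^3\xi\cong\xi$ over $S^W$ turns it into an unreduced cohomotopy class $u\in\pi^0_G(S^W)$. Put $y'=u-u(\infty)\in\pi^G_W$.

*Step 3: degrees.* The actions of $G$ on $\xi_0$ and $\xi_\infty$ are conjugate into $\mathbb T$. By Lemma 5.2, $\Phi y'=(a,b)$, where $a$ and $b$ are odd multiples of
$$3^{2^{i-2}}\pm1\quad\text{and}\quad3^{2^{i-3}}\pm1,$$
respectively. By (4), both are divisible by 4, so both signs are minus. Thus $v(a)=i$ and $v(b)=i-1$. Multiplying $y'$ by a unit of $\mathbb Z_2[h]$ gives $y$ with $\Phi y=\omega_i$.

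*Step 4: the case $i=4k+2$.* Nonequivariantly, $u$ is pulled back from a universal class on the homotopy fibre of $\psi^3-1:BO(2r)\to BO$. The group $\pi_{8k+2}$ of this fibre has order at most 2, since $\pi_{8k+3}BO=0$ and $\pi_{8k+2}BO(2r)=\mathbb Z/2$. So the underlying class of $y$ is killed by 2.

*Step 5: the case $i=4k$.* The sphere $S^V$ is the mapping cone of $A\to S^W$. By Step 1, $\psi^3\xi-\xi$ is obtained by clutching trivial bundles along $qg$. Use the resulting trivialization over $S^W$ in Step 2.

Over the cone, which is $G$-contractible, $f$ gives the constant class $u(\infty)$. This class is a 2-adic unit. Comparing the two trivializations on $A$ gives
$$y'|_A=u(\infty)\,J(\pm qg),$$
where $J$ is the equivariant $J$-map to reduced cohomotopy. Dividing by the coordinate of $S(\gamma)$ shows that $A\cong S^{(i-1)(1+\sigma)}\wedge S(\gamma)_+$. So $A$ is a suspension and $J$ is additive. Hence $y|_A=4k\,y_0$ with $y_0$ a unit multiple of $J(g)$.

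Now restrict to $\Sigma(S^W\wedge S(\lambda')_+)=S^{V-\lambda}/S^W$. There the first collapse of Step 1 is constant. The second is the inclusion $G/\Delta_+\wedge S^{V-\lambda}\to G/\Delta_+\wedge S^V$. So $g$ restricts to $\pm\rho\,U|_\Delta$.

Units act on multiples of $\rho$ through $\mathbb Z_2^\times$. Hence $y_0$ restricts to $\rho j_k$, where $j_k$ is an odd multiple of $J(U|_\Delta)$. Since $U$ restricts to a generator of $\widetilde{KO}(S^{8k})$, the underlying class of $j_k$ generates the image of $J$. Finally, the underlying class of $y$ is zero, because that of $\rho$ is. ∎

### Two identities

Over $R$, let $K=\operatorname{fib}(X_{8k+1}\to X_{8k-1})=S^{-8k,-4k}/d$, with collapse map $\pi:K\to S^{1-8k,-4k}$. Multiplication by $d$ is null on the bottom cell of $K$. A choice of nullhomotopy gives maps
$$e:S^{1-8k,-4k}\to K,\qquad\Psi:X_{8k}\to X_{8k+1}$$
such that $e\pi=d$, $\Psi\delta_{8k}=\delta_{8k+1}d$, and $\Psi$ restricts to $e$ on the bottom cell. Let $\iota'$ be the inclusion into $X_{8k}$ of the second summand of (1).

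**Proposition 5.4.** After rescaling $j_k$ by an element of $\mathbb Z_2^\times$, the following hold $C_2$-equivariantly and over $\mathbb R$:
$$\delta_{8k-1}\,\omega_{4k}=\iota(4k\rho j_k),\qquad\delta_{8k+1}\,h^{4k+1}=\pm\Psi\iota'(4k\rho j_k).\tag{6}$$

*Proof.* By (F5) it suffices to work equivariantly. The fibre of $X_{8k}\to X_{8k-2}$ is $F(A,\mathbb S)^{\mu_2}$, and $\delta_{8k}\omega_{4k}$ is the image of $\pm y|_A$. So Proposition 5.3 gives
$$\delta_{8k}\omega_{4k}=\iota(4k\,z)+\iota'(4k\rho j_k)$$
for some $z$. Projecting to $X_{8k-1}$ gives the first identity. Since $h\omega_{4k}=h^{4k+1}$, applying $\Psi$ gives the second, once we know that $d=\pm h$ and $2e=0$.

The attaching map $d$ is a transfer from $C$ followed by restriction to $\Delta$. By the double coset formula it factors through the trivial group. As it has rank $\pm2$, it equals $\pm h$.

The element $\pi e\in\pi^{C_2}_{0,0}$ is killed by $d$, so it has rank zero. On geometric fixed points $d=0$, so $\pi$ is a split epimorphism, and $e\pi=0$ forces $e=0$ there. Both degrees of $\pi e$ thus vanish, so $\pi e=0$. Hence $e$ comes from
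$$\pi^{C_2}_{1,0}=\pi_1\mathbb S\oplus\pi_1^s(BC_{2+})=(\mathbb Z/2)^3,$$
and $2e=0$. ∎

## 6. Descent to $\mathbb Z[1/2]$

The 2-adic étale realization $Y^{et}$ of a cellular spectrum over $\mathbb F_5$ is its completed complex realization, equipped with a Frobenius automorphism $\varphi$ [Ba]. There are comparison maps
$$\pi^{\mathbb F_5}_{s,w}Y\to\pi_0\big((\Sigma^{-s,-w}Y)^{et}\big)^{h\mathbb Z},\qquad\pi^{\mathbb C}_{s,w}Y\to\pi_sY^{et},$$
compatible with (F4). The target of the first surjects onto the $\varphi$-invariants.

The next lemma is a simple case of the Chow–Quillen–Lichtenbaum method of [BBX].

**Lemma 6.1.** For $Y=\mathbb S$, both comparison maps are bijective if $s\ge2w$, and injective with torsion-free cokernel if $s=2w-1$. They are bijective on $\pi_{1,0}X_n$ and $\pi_{0,0}Z_n$.

*Proof.* Call $Y$ *good* if the cofibre of the comparison has vanishing $\pi_{s,w}$ for $s\ge2w$. Goodness is preserved by extensions, by $\Sigma^{-1}$ and by $\Sigma^{2t,t}$.

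For $H\mathbb F_2$ the comparison is the injection $H^{p,q}\to H^p_{et}$. Its cokernel occurs only for $p\in\{0,1\}$ and $q<p$, where $s-2w=2q-p<0$. So $H\mathbb F_2$ is good.

The $t$-th slice of $MGL/2$ is a finite sum of copies of $\Sigma^{2t,t}H\mathbb F_2$ [Ho], and the slice tower converges on both sides by connectivity. So $MGL/2$ is good, and hence so is each $MGL^{\wedge r}/2$. Totalization preserves the vanishing range, so $\mathbb S/2$ is good by (F3).

By 2-completeness, $\mathbb S$ is good, and its comparison cofibre has no 2-torsion in degrees $(2w-1,w)$. This proves the first claim. The cells of $\Sigma^{-1}X_n$ and $Z_n$ have the form $S^{2t,t}$ or $S^{2t-1,t}$, so these spectra are good too. ∎

**Lemma 6.2.** For odd $n$, $\varphi$ acts trivially on $\pi_*X_n^{et}$ and $\pi_*Z_n^{et}$. For even $n$, it fixes each $z\in\pi_0Z_n^{et}$ whose image in $\pi_0(Z_n/Z_{n+1})^{et}=\pi_n\mathbb S$ is killed by 2.

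*Proof.* Regard $D_n^{et}$ as a spectrum with $\mu_2\times\mathbb Z$-action. Then $X_n^{et}=\Sigma(D_n^{et})_{h\mu_2}$. Consider the norm sequences
$$(D_n^{et})^{h\mu_2}\to(D_n^{et})^{t\mu_2}\to X_n^{et}.$$
The middle term is constant in $n$, and the left term has trivial limit. By Lin's theorem, $\delta$ identifies $\mathbb S$ with $\lim X_n^{et}$. Therefore $Z_n^{et}=(D_n^{et})^{h\mu_2}$, compatibly with $\varphi$.

Frobenius acts on $(T^\gamma)^{et}$ by a unit of $\pi^0(B\mu_2)$, which by Lin's theorem is the completed Burnside ring. This unit has underlying degree $5^{\pm1}$. It has fixed-point degree 1, since $\varphi$ fixes $a_\gamma$. So it lies in the group $1+2\mathbb Z_2[\mu_2]$, where $[\mu_2]$ is the free orbit. (This is why we use $\mathbb F_5$ rather than $\mathbb F_3$.) Frobenius acts trivially on $\tilde\Sigma\mu_2$, so it acts on every $D_n^{et}$ as $1+2c_n[\mu_2]$ for some $c_n\in\mathbb Z_2$.

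On homotopy fixed points, $[\mu_2]$ factors through restriction to the underlying sphere, which is the map to $(Z_n/Z_{n+1})^{et}$. On homotopy orbits it factors through the inclusion of the bottom cell. For odd $n$ both maps are killed by 2, since $\mu_2$ acts on the underlying sphere with degree $-1$. Both claims follow. ∎

**Proposition 6.3.**

(a) $m_R(\omega_i)\ge2i-2$ for even $i\ge4$.

(b) The class $j_k$ lifts to $\pi^R_{8k-1,4k}$, and the identities (6) hold over $R$.

*Proof.* We begin with three observations.

*(i) Let $Y=\mathbb S$, or $Y=X_n$ with $n$ odd. A class in $\pi^R_{0,0}Y$ is determined by its images over $\mathbb R$ and $\mathbb F_5$.*

By Lemmas 6.1 and 6.2, $\pi^{\mathbb F_5}_{1,0}Y\to\pi^{\mathbb C}_{1,0}Y$ is onto. Now apply (F4).

*(ii) If $\alpha\in\pi^{\mathbb F_5}_{0,0}$ has rank $a\in16\mathbb Z_2$ and $m(\alpha)\ge3$, then $\alpha=a$.*

We have $\pi^{\mathbb F_5}_{0,0}=\pi_0\mathbb S^{h\mathbb Z}=\mathbb Z_2\oplus\mathbb Z/2$. The torsion class $\epsilon$ is the boundary of the classical $\eta$. Since $\varphi$ acts trivially on $\pi_1X_3^{et}$, (F1) gives $\delta_3\epsilon\ne0$.

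By (F1) and the two lemmas, some class of rank 8 has $m\ge3$. Doubling it shows that $m(16)\ge3$. So $\alpha-a\in\{0,\epsilon\}$ has $m\ge3$ and must be zero.

*(iii) If $i\ge4$ and $n=\ell(i)$ is odd, then $\delta_n2^i=0$ over $\mathbb F_5$.*

By (F1) there is a class in $\pi_0Z_n^{et}$ of degree $2^i$. It lifts to $\mathbb F_5$ by the two lemmas, and the image of the lift in $\pi_{0,0}^{\mathbb F_5}$ is $2^i$ by (ii).

(a) By (F5), regard the class $y$ of Proposition 5.3 as an element of $\pi^{\mathbb R}_{0,0}Z_{2i-2}$. Its complex realization is $\varphi$-invariant by Lemma 6.2. By Lemma 6.1 and (F4), $y$ lifts to $R$.

The image of this lift in $\pi^R_{0,0}$ equals $\omega_i$ over $\mathbb R$. Over $\mathbb F_5$ it equals $2^i=\omega_i$, by (ii). So it equals $\omega_i$, by (i).

(b) The underlying class of $j_k$ has order $2^{v(k)+4}$, which divides $5^{4k}-1$. It is therefore $\varphi$-invariant in weight $4k$. The target of the comparison map in this degree is finite. So by Lemma 6.1 the complex base change of $j_k$ comes from $\mathbb F_5$, and by (F4) $j_k$ lifts to $R$.

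The identities (6) hold over $\mathbb R$. Over $\mathbb F_5$ their left sides vanish by (iii), and their right sides vanish by (3). By (i), they hold over $R$. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Part 1 is Proposition 3.2.

For part 2, the case $i\le3$ follows from (2) and Lemma 2.1(b). For even $i\ge4$, part 1 gives
$$m_F((\rho\eta)^{i-1})\ge2\ell(i-1)\ge2i-2.$$
With Proposition 6.3(a), this gives $m_F(h^i)\ge2i-2$. Lemma 2.1(b) then gives $m_F(h^{i+1})\ge2i-1$. So the second row of the table is a lower bound over every field. In the last two columns it agrees with the upper bound (2).

Suppose $\operatorname{lev}F\nmid4k$. Proposition 4.1 gives $m_F(h^{4k+1})\le8k-1$. Lemma 2.1(b) then gives $m_F(h^{4k})\le8k-2$. This proves the second row.

Suppose $\operatorname{lev}F\mid4k$. Then $4k\rho=0$ by (3). Since $v(4k)\le4k-2$, we also have
$$(\rho\eta)^{4k-1}=\pm2^{4k-2}\rho\eta=0,$$
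so $\omega_{4k}=h^{4k}$. The identities (6), base changed from $R$, give $m_F(h^{4k})\ge8k-1$ and $m_F(h^{4k+1})\ge8k+1$. These agree with the upper bounds (2), which proves the first row.

Part 3 follows by base change, since $m_F=m_{\mathbb C}$ in those cases.

For part 4, the first identity of (6) reads
$$\delta_{8k-1}h^{4k}=\iota(4k\rho j_k)+\delta_{8k-1}(\rho\eta)^{4k-1}.$$
For $k\ge2$ the last term vanishes, because $2\ell(4k-1)=16k-10\ge8k-1$. For $k=1$ it is $\iota(\rho^3x)$ for any $x\in M_F(\eta^3)$.

Finally, $F(\sqrt{-1})$ has level 1, so over this field $m(h^{4k})=8k-1$. Take $x\in M_{F(\sqrt{-1})}(h^{4k})$ and transfer the relation $\delta_{8k}h^{4k}=\iota x$ to $F$. The form $\operatorname{tr}(1)$ has rank 2, so $\operatorname{tr}(1)h^{4k}=h^{4k+1}$. Hence $\delta_{8k}h^{4k+1}=\iota(\operatorname{tr}x)$. ∎

**Proof of Theorem B.** By Proposition 3.2 and (4),
$$2\ell(j)\le m_{\mathbb R}(\rho^l\eta^j)\le m_{C_2}(\rho^l\eta^j)\le2\ell(j).$$
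This gives the last statement. On $\pi_{0,0}$ the real and equivariant invariants agree by (F5).

If $a$ and $b$ are odd, then $(a,b)$ is a unit and $m=0$. Otherwise $(a,0)$ and $(0,b)$ are zero or odd multiples of $h^{v(a)}$ and $(\rho\eta)^{v(b)}$. So $m(a,b)$ is at least the stated minimum.

Conversely, let $n=m(a,b)$. By (4), $n\le2\ell(v(b))$, so $\delta_n(0,b)=0$. Then $\delta_n(a,0)=0$ as well, and so $n\le\ell'(v(a))$. The description of $M(a,b)$ follows from the additivity of $\delta_{n+1}$. ∎

**Proof of Corollary C.** Necessity is Proposition 4.1(b). Sufficiency follows from Theorem A(2) and Proposition 4.1(a). ∎

## References

* [Ad] J. F. Adams, *A periodicity theorem in homological algebra*, Proc. Cambridge Philos. Soc. 62 (1966).
* [ARØ] A. Ananyevskiy, O. Röndigs, P. A. Østvær, *On very effective hermitian K-theory*, Math. Z. 294 (2020).
* [At] M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. 19 (1968).
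* [Ba] T. Bachmann, *Rigidity in étale motivic stable homotopy theory*, Algebr. Geom. Topol. 21 (2021).
* [BBX] T. Bachmann, R. Burklund, Z. Xu, *Motivic stable stems and Galois approximations of cellular motivic categories*, arXiv:2503.12060.
* [BH] T. Bachmann, M. J. Hopkins, *η-periodic motivic stable homotopy theory over fields*, arXiv:2005.06778.
* [BØ] T. Bachmann, P. A. Østvær, *Topological models for stable motivic invariants of regular number rings*, arXiv:2102.01618.
* [BHZ] W. Balderrama, Y. Hou, S. Zhang, *$C_{p^n}$-equivariant Mahowald invariants*, arXiv:2411.00421.
* [BeG] J. C. Becker, D. H. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975).
* [BGI] E. Belmont, B. J. Guillou, D. C. Isaksen, *$C_2$-equivariant and $\mathbb R$-motivic stable stems, II*, arXiv:2001.02251.
* [BrG] R. Bruner, J. Greenlees, *The Bredon–Löffler conjecture*, Experiment. Math. 4 (1995).
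* [Ca] G. Carlsson, *Equivariant stable homotopy and Segal's Burnside ring conjecture*, Ann. of Math. 120 (1984).
* [GWX] B. Gheorghe, G. Wang, Z. Xu, *The special fiber of the motivic deformation of the stable homotopy category is algebraic*, Acta Math. 226 (2021).
* [GR] T. Gregersen, J. Rognes, *On the motivic Segal conjecture*, arXiv:2302.12659.
* [Ho] M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. Reine Angew. Math. 702 (2015).
* [La] P. S. Landweber, *On equivariant maps between spheres with involutions*, Ann. of Math. 89 (1969).
* [MR] M. Mahowald, D. Ravenel, *The root invariant in homotopy theory*, Topology 32 (1993).
* [Mo] F. Morel, *$\mathbb A^1$-algebraic topology over a field*, Lecture Notes in Math. 2052.
* [Q1] J. D. Quigley, *The motivic Mahowald invariant*, arXiv:1801.06035.
* [Q2] J. D. Quigley, *Real motivic and $C_2$-equivariant Mahowald invariants*, arXiv:1904.12996.
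* [Q3] J. D. Quigley, *Motivic Mahowald invariants over general base fields*, arXiv:1905.03902.
* [RSØ] O. Röndigs, M. Spitzweck, P. A. Østvær, *Cellularity of hermitian K-theory and Witt-theory*, in *K-Theory* (Mumbai, 2016).
* [WØ] G. M. Wilson, P. A. Østvær, *Two-complete stable motivic stems over finite fields*, arXiv:1601.06398.
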